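# Sharp $\mathcal{PT}$-symmetry thresholds of a 1D fractional lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where $\mathcal{PT}$ symmetry breaks in a long chain governed by the discrete fractional Laplacian, for every exponent $0<\alpha<1$. With Dirichlet ends, the threshold is asymptotic to $4.4753\ldots\,\alpha4^\alpha/N^2$ when gain and loss occupy opposite halves of the chain. It is asymptotic to $g(\alpha)\,\alpha2^\alpha/N$, with an explicit $g$, when they alternate, with or without a neutral central site. At fixed gain/loss $\gamma>0$ the instability gain tends to $\gamma$, both for Dirichlet ends and when the nonlocal sum is restricted to the chain. With the latter ends and small $\alpha$, two surface modes break the symmetry already at $\gamma$ of order $N^{-1-2\alpha}$.

*Introduction.* A lattice with balanced gain and loss can have a real spectrum although its Hamiltonian is not Hermitian [1]. This $\mathcal{PT}$-symmetric phase ends at a threshold, where two eigenvalues meet and leave the real axis. For nearest-neighbor chains of $N$ sites, Luck [2] obtained the threshold $\pi/N$ for alternating gain and loss, and $17.9/N^2$ for two blocks. The second constant is four times the critical coupling of Znojil's square well [3]. Bendix *et al.* [4] showed that surface states can make the threshold exponentially small.

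A fractional Laplacian [5] couples every pair of sites, so the transfer matrices behind the exact results are lost. The Hermitian spectrum of the finite chain was recently analyzed by Wszoła [6], using the half-line modes of Ref. [7]. Thresholds of long-range nonreciprocal ladders have been estimated by projecting onto two modes [8].

Molina [9] combined fractionality with $\mathcal{PT}$ symmetry and computed stability domains numerically for three gain/loss distributions. He concluded that the infinite chain is always unstable, using a group-velocity heuristic for $\alpha>1/2$ and numerics for $\alpha<1/2$. The dependence of the threshold on $N$ and $\alpha$ was left undetermined.

Here we prove that conclusion in a stronger form and, for Dirichlet ends, find the exact asymptotic threshold of all three distributions. The main difficulty is to exclude an earlier instability anywhere in the band. We do this with two exact boundary identities, which bound from below every gap between an even and an odd mode.

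*The model.* With unit coupling, the lattice of Ref. [9] is

$$i\dot C_n+2C_n-\sum_{m\ne n}K(n-m)(C_n-C_m)+i\gamma W_nC_n=0,\tag{1}$$

$$K(m)=\frac{\Gamma(1+2\alpha)\sin\pi\alpha}{\pi}\,\frac{\Gamma(|m|-\alpha)}{\Gamma(|m|+1+\alpha)}.$$

On $\mathbb Z$ the sum is $(D^\alpha C)_n$, where $(DC)_n=2C_n-C_{n+1}-C_{n-1}$. The symbols of $D$ and $D^\alpha$ are $x(\theta)=2-2\cos\theta$ and $f(\theta)=x(\theta)^\alpha$.

Take the sites $1,\dots,N$ and put $L=N+1$. The three distributions are:

- (a) $W_n=\operatorname{sgn}(n-L/2)$;
- (b) $W_n=(-1)^n$, with $N$ even;
- (c) $W_n=(-1)^n\operatorname{sgn}(n-L/2)$, with $N$ odd.

A nonlocal chain can be terminated in more than one way. In the *Dirichlet closure*, $C_m=0$ outside the chain, and the kinetic matrix $A$ is the compression of $D^\alpha$. In the *regional closure*, the sum in (1) runs over the chain only, and $2C_n$ becomes $C_n$ at the two ends. This gives

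$$A^{\rm R}=A-\operatorname{diag}(\tau_n+\tau_{L-n})+e_1e_1^T+e_Ne_N^T,\qquad \tau_n=\sum_{m\ge n}K(m).\tag{2}$$

Both closures reduce to the usual open chain at $\alpha=1$. Reference [9] does not state the range of its sum, but its rule for the end sites points to the regional closure.

Up to a sign, a shift and complex conjugation, the frequencies are the eigenvalues $z$ of $M=A+i\gamma W$, or of $A^{\rm R}+i\gamma W$. The chain is *stable* if $M$ is diagonalizable with real spectrum. The threshold $\gamma_{PT}$ is the infimum of the $\gamma>0$ for which it is not stable. The instability gain is $G=\max|\operatorname{Im}z|$.

*Results.* Fix $0<\alpha<1$ and define

$$\eta=\frac1{2\pi}\int_0^{\pi/2}\log\frac{1-(1-\cos\theta)^\alpha}{(1+\cos\theta)^\alpha-1}\,\frac{d\theta}{\cos\theta},\qquad \chi=\cot2\eta.\tag{3}$$

We will see that $0<\eta<\pi/4$. Set

$$\varrho(\kappa)=\frac{\sqrt{\chi^2\cos^2(\kappa/2)+2}-\chi\cos(\kappa/2)}{2\sin(\kappa/2)},$$

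$$\begin{aligned}
g_{\rm a}&=\max\{2st:\ s>0,\ \pi/2<t<\pi,\ s\sinh2s=-t\sin2t\},\\
g_{\rm b}&=\max_{|\kappa-\pi/2|<2\eta}\kappa\sqrt{1-\chi^2\cot^2\kappa},\\
g_{\rm c}&=\max_{2\eta<\kappa<\pi+2\eta}\kappa\sqrt{1-\varrho(\kappa)^2}.
\end{aligned}\tag{4}$$

The first is the square-well constant $g_{\rm a}\approx4.4753$ [2,3].

**Theorem 1.** For the Dirichlet closure, as $N\to\infty$,

$$\gamma_{PT}^{\rm(a)}\sim\frac{\alpha4^\alpha g_{\rm a}}{N^2},\qquad \gamma_{PT}^{\rm(b)}\sim\frac{\alpha2^\alpha g_{\rm b}}{N},\qquad \gamma_{PT}^{\rm(c)}\sim\frac{\alpha2^\alpha g_{\rm c}}{N}.$$

**Theorem 2.** For either closure, each distribution and every fixed $\gamma>0$, we have $G\to\gamma$ as $N\to\infty$.

**Theorem 3.** Let $4^\alpha<3/2$. The half-line version of $A^{\rm R}$ has exactly one eigenvalue $\xi>4^\alpha$, with a real unit eigenvector $u$. Put $\bar w=1$ for (a), and $\bar w=|\sum_n(-1)^nu(n)^2|$ for (b) and (c). If $\bar w\ne0$, which is always so for $\alpha\le1/8$, then the regional closure has

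$$\gamma_{PT}\le(1+o(1))\,\frac{u(1)^2}{\xi^2\bar w}\,K(N)=O(N^{-1-2\alpha}).$$

Below, $\lesssim$ and $\asymp$ hide constants independent of $N$ and of the mode. Integrals without limits are averages over $\theta\in[-\pi,\pi]$. Vectors are extended by zero outside the chain, and $(\partial\psi)(n)=\psi(n+1)-\psi(n-1)$.

*Modes without gain and loss.* Write the eigenvalues of $A$ in increasing order as $\lambda_j=f(k_j)$, and let $D_0$ be the compression of $D$. From Theorem 1.1 of Ref. [6] and its proof we take

$$A\le D_0^\alpha,\qquad (j-1)\pi/N\le k_j\le j\pi/L.\tag{5}$$

The levels are therefore simple, and each real unit mode has a parity $\varepsilon=\pm1$, meaning $\psi(L-n)=\varepsilon\psi(n)$. With $\nu_j=L-j$, (5) gives

$$\nu_j\pi/L\le\pi-k_j\le\nu_j\pi/N,\qquad 4^\alpha-\lambda_j\asymp\nu_j^2/N^2.\tag{6}$$

Also $\lambda_1\gtrsim N^{-2\alpha}$, because $|\hat\psi|^2\le N$ leaves at least half of the weight in $|\theta|\ge\pi/2N$.

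For a mode $\psi$ with level $\lambda=f(k)$, put $x_k=x(k)$ and define on $\mathbb Z$

$$r=(D-x_k)\psi,\qquad h=(D^\alpha-\lambda)\psi.$$

Then $r$ is supported in $I=\{0,\dots,L\}$ with $r(0)=-\psi(1)$, and $h$ vanishes on the chain.

**Lemma 1.** We have $h(0)=-c\,\psi(1)$ with $c\asymp1$, and $\|r\|_1\lesssim|\psi(1)|$.

*Proof.* As in the simple-loop method [10], we divide out the zero of the symbol:

$$\Theta(x)=\frac{x^\alpha-x_k^\alpha}{x-x_k}=\frac{\sin\pi\alpha}{\pi}\int_0^\infty\frac{t^\alpha\,dt}{(x+t)(x_k+t)}.\tag{7}$$

On $[0,4]$, $\Theta$ decreases, $x\Theta$ increases, $\Theta\ge\alpha4^{\alpha-1}$ and $x\Theta\le x^\alpha$. Let $T$ be the compression of $\Theta(D)$ to $I$. Since $h=\Theta(D)r$,

$$r(n)=h(0)\,[y(n)+\varepsilon y(L-n)],\qquad y=T^{-1}e_0.\tag{8}$$

The reciprocal of the Stieltjes function (7) is a complete Bernstein function [11, Thm. 7.3]. Thus $1/\Theta$ is a nonnegative superposition of $1$, $x$ and the functions $x/(x+t)$. The matrix $(D+t)^{-1}$ has positive entries and row sums $1/t$. Hence $Q=\Theta(D)^{-1}$ has nonpositive off-diagonal entries and positive row sums $1/\Theta(0)$.

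Let $v=T^{-1}e_i$ with $i\in I$, and put $\tilde v=\Theta(D)v$. Then $\tilde v=e_i$ on $I$, and $Q\tilde v=0$ off $I$. At a negative minimum of $\tilde v$ we would have $Q\tilde v<0$, so $\tilde v\ge0$. It follows that $v=Q\tilde v$ is nonpositive on $I\setminus\{i\}$ and has a positive sum. Therefore

$$\|T^{-1}e_i\|_1\le2(T^{-1})_{ii}\le2/\min\Theta\lesssim1.\tag{9}$$

Now let $e=e_0+\varepsilon e_L$ and $e'=e-e_1-\varepsilon e_{L-1}$. By the Cauchy–Schwarz inequality,

$$2[y(0)+\varepsilon y(L)]=\langle e,T^{-1}e\rangle\ge\frac{\langle e,e'\rangle^2}{\langle e',Te'\rangle}\ge\frac{4}{4\int x\Theta}\gtrsim1.$$

So $c=1/[y(0)+\varepsilon y(L)]\asymp1$, and (8) and (9) give the rest. ∎

Solving the recurrence that defines $r$ gives

$$\psi(n)=-\sum_{n'<n}r(n')\frac{\sin k(n-n')}{\sin k},\qquad \|\psi\|_\infty\le\frac{\|r\|_1}{\sin k},\qquad\|\partial\psi\|_\infty\le2\|r\|_1.\tag{10}$$

**Lemma 2.** Let $\beta=\max(0,1-1/(2\alpha))<1/2$ and $\omega(\lambda)=\lambda^\beta(4^\alpha-\lambda)^{1/2}$. Every mode satisfies

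$$\psi(1)^2\asymp\lambda(4^\alpha-\lambda)/N.$$

Every level $\lambda'$ of the opposite parity satisfies $|\lambda-\lambda'|\gtrsim\omega(\lambda)/N$.

*Proof.* We use lattice analogues of the Pohozaev identities that give simplicity of eigenvalues in the continuum [12]. Pair $h$ with the vector

$$(n-\tfrac N2)\psi(n+1)-(n-1-\tfrac N2)\psi(n-1).$$

In Fourier variables centered at $L/2$, this vector is $(-2\sin\theta\,\partial_\theta-\cos\theta)\hat\psi$. In real space only the sites $0$ and $L$ contribute. After integration by parts,

$$Nc\,\psi(1)^2=\int f'\sin\theta\,|\hat\psi|^2=\frac\alpha2\int f\,(4-x)\,|\hat\psi|^2.\tag{11}$$

Since $4-x\asymp4^\alpha-f$, this gives the upper bound on $\psi(1)^2$.

Suppose $k\le\pi/2$. Then $\hat\psi=\hat r/(x-x_k)$ is $O(|\psi(1)|)$ on $|\theta|\ge3\pi/4$, so (11) gives $\lambda=\int f|\hat\psi|^2\lesssim N\psi(1)^2$. If $k\ge\pi/2$, the same argument on $|\theta|\le\pi/4$ gives $4^\alpha-\lambda\lesssim N\psi(1)^2$. This proves the first claim.

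Let primes refer to the mode with level $\lambda'$. Computing $\langle h,\partial\psi'\rangle+\langle h',\partial\psi\rangle$ in the same two ways gives

$$(\lambda-\lambda')\langle\psi,\partial\psi'\rangle=2(c+c')\,\psi(1)\psi'(1).\tag{12}$$

Now $|\langle\psi,\partial\psi'\rangle|\le2\sqrt{SS'}$, where $S=\int|\sin\theta||\hat\psi|^2$. We have $|\sin\theta|\lesssim f^{1-\beta}$ and $|\sin\theta|\lesssim(4^\alpha-f)^{1/2}$. Jensen's inequality then yields $S\lesssim\lambda^{1-\beta}(4^\alpha-\lambda)^{1/2}$. Thus

$$|\lambda-\lambda'|\gtrsim\sqrt{\omega(\lambda)\omega(\lambda')}/N.$$

If $|\lambda-\lambda'|\le\frac12\min(\lambda,4^\alpha-\lambda)$, then $\omega(\lambda')\asymp\omega(\lambda)$ and we are done. Otherwise the claim follows from $\lambda^{1-\beta}\gtrsim1/N$ and $(4^\alpha-\lambda)^{1/2}\gtrsim1/N$. ∎

The next lemma describes the modes that will cause the instability. Its eigenvalue statements are contained in Ref. [6].

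**Lemma 3.** The following hold up to a sign and an error $o(1)$ in $\ell^2$.

(i) If $\nu_j=\nu$ is fixed, then $\psi_j(n)=\sqrt{2/L}\,(-1)^n\sin(\nu\pi n/L)$.

(ii) If $k_j\to\pi/2$, then $\psi_j(n)=\sqrt{2/L}\,\sin(k_jn+\eta)$. Moreover $Lk_j=j\pi-2\eta+o(1)$.

*Proof.* (i) By (5), $L^2(4^\alpha-A)\ge L^2(4^\alpha-D_0^\alpha)$. By (6), the $\nu$th eigenvalues of both sides tend to $\alpha4^{\alpha-1}\pi^2\nu^2$. These limits are distinct, so the variational principle gives convergence of the modes, by induction on $\nu$.

(ii) By (7), the Fourier coefficients of $\Theta$ converge in $\ell^1$ to those for $k=\pi/2$. Let $\ell_n$ be the Fourier coefficients of the limiting $\log\Theta$. By Wiener–Hopf factorization, the half-line equation $Ty=e_0$ has an $\ell^1$ solution with generating function

$$Y(\zeta)=\exp\Big(-\ell_0-\sum_{n\ge1}\ell_n\zeta^n\Big).$$

The bound (9) implies that $y$ converges to this solution in $\ell^1$. Furthermore,

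$$\arg Y(-i)=\sum_{n\ge1}\ell_n\sin\frac{n\pi}2=\frac1{2\pi}\int_0^{\pi/2}\log\frac{\Theta(2-2\cos\theta)}{\Theta(2+2\cos\theta)}\frac{d\theta}{\cos\theta}=\eta.$$

Since $\Theta$ decreases and $x\Theta$ increases, the ratio lies strictly between $1$ and $(1+\cos\theta)/(1-\cos\theta)$. These two bounds give $0<\eta<\pi/4$.

By (8) and (10), $\psi_j(n)=C[\sin(k_jn+\eta)+o(1)]$ for $\sqrt L\le n\le L-\sqrt L$, and $\psi_j=O(|C|)$ elsewhere. Normalization fixes $|C|$. Parity, applied at two consecutive sites, forces $Lk_j+2\eta\in\pi\mathbb Z+o(1)$. Then (5) selects the multiple $j\pi$. ∎

*The limit operators.* Put $\gamma=g\sigma$, with $\sigma=\alpha4^\alpha/L^2$ for (a) and $\sigma=\alpha2^\alpha/L$ for (b) and (c). Let $g_*$ denote the relevant constant in (4).

For (a), consider $(4^\alpha-M)/\sigma$ in the basis of modes, labeled from the top of the band. By Lemma 3(i), its entries converge to those of

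$$H(g)=-\frac{d^2}{dX^2}-ig\operatorname{sgn}X$$

on $(-1,1)$ with Dirichlet conditions.

For (b) and (c), consider $(M-2^\alpha)/\sigma$, with modes labeled from the center of the band. Since $f'(\pi/2)=\alpha2^\alpha$, the rescaled levels tend to $E=j\pi-2\eta-\pi L/2$. Put $X=n/L$. Apart from the factor $\sqrt{2/L}$ and signs common to all modes, Lemma 3(ii) gives $p=\sin(EX+\eta)$ on even sites and $q=\cos(EX+\eta)$ on odd sites. The entries therefore converge to those of the Dirac operator

$$H(g)\binom pq=\binom{-q'+igwp}{p'-igwq},\qquad 0<X<1.\tag{13}$$

Here $w=1$ for (b) and $w=\operatorname{sgn}(X-\frac12)$ for (c). At $X=0$, $(p,q)$ is proportional to $(\sin\eta,\cos\eta)$. At $X=1$, it is proportional to $(\cos\eta,\sin\eta)$ for (b) and to $(-\sin\eta,\cos\eta)$ for (c).

In every case, (5) shows that the rescaled levels grow at least linearly in their label, uniformly in $N$. The unperturbed resolvents $R_N$, extended by zero, thus converge in norm to a compact operator. The matrices of $W$ are bounded and converge weakly, so $|R_N|^{1/2}W|R_N|^{1/2}$ converges in norm. The Neumann series, at a point far from the real axis, now gives norm convergence of the full resolvents, also when $g_N\to g$. This has two consequences.

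- (C1) Every eigenvalue of $H(g)$ is a limit of rescaled eigenvalues of $M$.
- (C2) Unit eigenvectors of $M$ with bounded rescaled eigenvalues converge in norm, along a subsequence, to an eigenvector of $H(g)$.

**Lemma 4.** For $0\le g<g_*$, all eigenvalues of $H(g)$ are real and algebraically simple. For $g$ slightly above $g_*$, some are not real.

*Proof.* We first show that the real eigenvalues form disjoint arches in the $(E,g)$ half-plane. The feet of these arches pair up the eigenvalues of $H(0)$, and the lowest arch has height $g_*$.

(a) As in Ref. [3], write $E-ig=(t-is)^2$ with $s,t>0$. Matching at $X=0$ gives $t\sin2t+s\sinh2s=0$. There is one arch for each interval $(m-\frac12)\pi<t<m\pi$ with $m\ge1$. The height $\max 2st$ increases with $m$.

For (b) and (c), put $\kappa^2=E^2+g^2$. Solving (13) shows that the eigenvalues are the zeros of

$$\begin{aligned}F_{\rm b}&=\cos2\eta\cos\kappa-E\sin2\eta\,\frac{\sin\kappa}\kappa,\\
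F_{\rm c}&=\sin2\eta\Big[\cos\kappa+g^2\frac{1-\cos\kappa}{\kappa^2}\Big]+E\cos2\eta\,\frac{\sin\kappa}\kappa.\end{aligned}$$

For real $E$, put $\mu=E/\kappa$, so that $g=\kappa\sqrt{1-\mu^2}$.

(b) The equation is $\mu=\chi\cot\kappa$. There is one arch for each interval $|\kappa-(m+\frac12)\pi|<2\eta$ with $m\ge0$. The lowest has $m=0$.

(c) The equation is $1-\mu^2(1-\cos\kappa)+\chi\mu\sin\kappa=0$. For $0<\kappa<2\pi$ its roots are $\mu=-\varrho(\kappa)$ and $\mu=\varrho(2\pi-\kappa)$, and $\varrho(\kappa)<1$ exactly when $2\eta<\kappa<\pi+2\eta$. This gives two arches, of heights $g_{\rm c}$ and $\max(2\pi-\kappa)\sqrt{1-\varrho(\kappa)^2}$. The second height is at least $g_{\rm c}$, because $\varrho(\kappa)\le\varrho(2\pi-\kappa)$ for $\kappa\le\pi$. Translation of $\kappa$ by $2\pi m$ gives the remaining arches, which are higher.

Next we count eigenvalues. Take a large disk whose boundary passes midway between unperturbed levels and separates no pair of feet. It contains as many eigenvalues of $H(g)$, with multiplicity, as of $H(0)$. In (a) this holds because the perturbation is bounded and the gaps grow. In (b) and (c) it follows from Rouché's theorem: $F(E,0)$ equals $\cos(E+2\eta)$ or $\sin(E+2\eta)$, and

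$$F(E,g)-F(E,0)=O(e^{|\operatorname{Im}E|}/|E|).$$

For $g<g_*$, each arch supplies two distinct real eigenvalues, which lie close to its feet when the arch is distant. These exhaust the count. For $g$ slightly above $g_*$, continuity leaves an eigenvalue near the top of the lowest arch, where no real one exists. ∎

*Proof of Theorem 1.* Lemma 4 and (C1) give $\limsup\gamma_{PT}/\sigma\le g_*$. It remains to prove stability below this value.

Let $\mathcal P$ be the reflection of the chain, so that $\mathcal PM\mathcal P=M^*$. Call $\phi$ *neutral* if $\langle\phi,\mathcal P\phi\rangle=0$. We use two standard facts about such operators. An eigenvector is neutral if its eigenvalue is not real or if it starts a nontrivial Jordan chain. It is not neutral if its eigenvalue is real and algebraically simple.

Suppose the lower bound fails. Then there are $N\to\infty$, $g_N\to g<g_*$ and neutral unit vectors $\phi$ with $M\phi=z\phi$. Parity passes to the limit in the basis of modes. So (C2) and Lemma 4 give a contradiction whenever the rescaled eigenvalue stays bounded. We must exclude every other location of $z$.

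Let $\lambda_j$ be a level nearest to $z$, and let $d$ be the distance from $z$ to the levels of the opposite parity. The even and odd parts of $\phi$ have equal norms, and $W$ exchanges the two parities. The equation $(A-z)\phi=-i\gamma W\phi$ and Lemma 2 therefore give

$$\omega(\lambda_j)/N\lesssim d\le\gamma,\qquad|z-\lambda_j|\le\gamma.\tag{14}$$

For (a), this says $\omega(\lambda_j)\lesssim1/N$. But $N\lambda_j^\beta\gtrsim N^{1-2\alpha\beta}\to\infty$, so $\nu_j$ is bounded by (6). The rescaled eigenvalue is then bounded, and (a) is proved.

For (b) and (c) we need three estimates. First, put $\Lambda=|A-z|+d$. Its eigenvalues satisfy $\Lambda_l\gtrsim|\lambda_l-\lambda_j|+d$. Half of the weight of $\phi$ lies in the parity sector at distance $d$ from $z$, so $\langle\phi,\Lambda\phi\rangle\le3\langle\phi,|A-z|\phi\rangle$. Write $A-z=U|A-z|$, with $U$ a unitary function of $A$. Then $\langle\phi,|A-z|\phi\rangle=-i\gamma\langle U\phi,W\phi\rangle$, and hence

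$$\mathcal N:=\gamma\,\|\Lambda^{-1/2}W\Lambda^{-1/2}\|\ge\tfrac13.\tag{15}$$

Second, the partial sums of $W_n$ are bounded. Summation by parts and $x\lesssim f$ give

$$|\langle v,Wv'\rangle|\lesssim\|A^{1/2}v\|\,\|v'\|+\|v\|\,\|A^{1/2}v'\|.\tag{16}$$

Third, let $W_{ll'}=\langle\psi_l,W\psi_{l'}\rangle$, and extend $W_n$ to $\mathbb Z$ by its formula. For (b), $DW+WD-4W=0$. For (c), the matrix element of this operator is $\pm(\psi_l\,\partial\psi_{l'}+\psi_{l'}\,\partial\psi_l)(L/2)$. Inserting $D\psi_l=x(k_l)\psi_l+r_l$ and using (10), we find

$$|x(k_l)+x(k_{l'})-4|\,|W_{ll'}|\lesssim\|r_l\|_1\|\psi_{l'}\|_\infty+\|\psi_l\|_\infty\|r_{l'}\|_1.$$

For $k_l$ bounded away from $0$, Lemmas 1 and 2 give $\|r_l\|_1\lesssim N^{-1/2}\sin k_l$ and $\|\psi_l\|_\infty\lesssim N^{-1/2}$. For two such modes,

$$|\cos k_l+\cos k_{l'}|\,|W_{ll'}|\lesssim(\sin k_l+\sin k_{l'})/N.\tag{17}$$

Pass to a subsequence with $k_j\to k_*$, and recall that $\gamma\lesssim1/N$. If $L|k_j-\pi/2|$ is bounded, so is the rescaled eigenvalue, which is impossible. Along a further subsequence, one of four cases remains.

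**Case 1: $k_*=0$.** Here $\|A^{1/2}\Lambda^{-1/2}\|^2\lesssim1+\lambda_j/d$. By (14) and (16),

$$\mathcal N\lesssim\gamma\,(d^{-1/2}+\lambda_j^{1/2}/d)\lesssim(N\lambda_j^\beta)^{-1/2}+\lambda_j^{1/2-\beta}\to0.$$

This contradicts (15).

**Case 2: $0<k_*<\pi$ and $L|k_j-\pi/2|\to\infty$.** Here $d\gtrsim1/N$. For a large fixed $J$, let $\Pi$ project onto the $O(J)$ levels within $J/N$ of $\lambda_j$. By (17), the entries of $\Pi W\Pi$ tend to zero. The blocks involving $1-\Pi$ contribute $O(J^{-1/2})$ to $\mathcal N$. This contradicts (15) when $J$ is large.

**Case 3: $k_*=\pi$ and $\nu=\nu_j\to\infty$.** Let $\Pi$ project onto the modes with $k_l\ge3\pi/4$. On these modes, (6), (14) and (17) give

$$|W_{ll'}|\lesssim\frac{\nu_l+\nu_{l'}}{N^2},\qquad\Lambda_l\gtrsim\frac{|\nu_l^2-\nu^2|+\nu}{N^2}.\tag{18}$$

The squared Hilbert–Schmidt norm of $\Lambda^{-1/2}\Pi W\Pi\Lambda^{-1/2}$ is therefore at most a constant times

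$$\sum_l\frac{\nu_l^2}{|\nu_l^2-\nu^2|+\nu}\ \sum_{l'}\frac1{|\nu_{l'}^2-\nu^2|+\nu}\lesssim N\log N.$$

On the range of $1-\Pi$ we have $\Lambda\gtrsim1$, so the other blocks contribute $O(\gamma d^{-1/2})=O(\nu^{-1/2})$ to $\mathcal N$. Again $\mathcal N\to0$.

**Case 4: $\nu_j$ is bounded.** Keep the projection $\Pi$ of Case 3, and put $\phi_l=\langle\psi_l,\phi\rangle$. Since $\langle\phi,A\phi\rangle=\operatorname{Re}z\ge\lambda_{j-1}$, (6) gives

$$\sum_l\nu_l^2|\phi_l|^2\lesssim1.\tag{19}$$

Fix $\nu_l$. The first bound in (18), with (19), gives $\langle W\psi_l,\Pi\phi\rangle=O(N^{-3/2})$. The rest of $\phi$ is

$$(1-\Pi)\phi=-i\gamma(A-z)^{-1}(1-\Pi)W\phi.$$

By Lemma 3(i), $W\psi_l$ is close in $\ell^2$ to a slowly varying vector with at most one jump. Its spectral measure for $A$ thus concentrates at $0$. Also $z\to4^\alpha$, and $W^2=1$ except at one site at most. Hence

$$\langle W\psi_l,\phi\rangle=i\gamma4^{-\alpha}\phi_l+o(1/N).$$

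The eigenvalue equation becomes

$$L^2(\lambda_l-z-\gamma^24^{-\alpha})\,\phi_l\to0.$$

The numbers $L^2(4^\alpha-\lambda_l)$ have distinct limits. So, along a subsequence, at most one $\phi_l$ has a nonzero limit. By (19), $\phi$ concentrates on a single mode, and it cannot be neutral.

All cases are excluded, and Theorem 1 follows. ∎

*Proof of Theorem 2.* The numerical range gives $G\le\gamma$. For $t>0$ we also have

$$N^{-1}|\operatorname{tr}e^{-itM}|\le e^{tG}.\tag{20}$$

For fixed $t$, $N^{-1}\operatorname{tr}e^{-itM}$ converges to the trace per site $\Phi(t)$ of the infinite periodic lattice, averaged over the two halves of the chain. Indeed, cutting $K$ to a long finite range changes $M$ little in norm. After that, all but $O(1)$ diagonal entries of any fixed power of $M$ take their infinite-lattice values. The correction (2) has trace norm $o(N)$ and does not affect the limit. By (20), it suffices to show that $\limsup_{t\to\infty}t^{-1}\log|\Phi(t)|\ge\gamma$.

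For (a), $\Phi(t)=\cosh(\gamma t)\int e^{-itf}$. The integral is the Fourier transform of a compactly supported probability measure. It cannot decay exponentially, since the measure would then have an analytic density.

For (b) and (c), $\Phi(t)=\frac12\int(e^{-itz_+}+e^{-itz_-})$, where

$$z_\pm=\frac{f+\tilde f}2\pm\sqrt{\frac{(f-\tilde f)^2}4-\gamma^2},\qquad\tilde f(\theta)=f(\theta+\pi).$$

The imaginary part reaches $\gamma$ only at $\theta=\pm\pi/2$. There the growing branch is analytic, with $z'=0$ and $\operatorname{Im}z''<0$, and the two points contribute equally. Laplace's method gives $|\Phi(t)|\asymp t^{-1/2}e^{\gamma t}$. ∎

*Proof of Theorem 3.* We adapt the two-level mechanism of Ref. [4]. Let $B$ be $A^{\rm R}$ without its end-site terms, on the chain or on the half-line. Then $B\le4^\alpha$, and the columns of $B$ sum to zero. Jensen's inequality gives $1\le2\tau_1=\int x^\alpha\le2^\alpha$.

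On the half-line, the first diagonal entry of $B+e_1e_1^T$ is $1+\tau_1\ge3/2$. This rank-one perturbation therefore has exactly one eigenvalue $\xi>4^\alpha$, and $\xi\ge3/2$.

On the chain there are at most two levels above $4^\alpha$. Truncating $u$ and its mirror image gives approximate eigenvectors. So for large $N$ there are exactly two, $\xi_\pm\to\xi$, with modes

$$\psi_\pm(n)=[u(n)\pm u(L-n)]/\sqrt2$$

up to $o(1)$ in $\ell^2$.

Jaffard's lemma [13] states that a boundedly invertible matrix with entries $O((1+|n-m|)^{-s})$, $s>1$, has an inverse with the same decay. Apply it to the direct sum over $N$ of the matrices $\xi_\pm-B$. Since $(\xi_\pm-B)\psi_\pm$ is supported at the two ends, we get, uniformly in $N$,

$$|\psi_\pm(n)|\lesssim n^{-1-2\alpha}+(L-n)^{-1-2\alpha}.$$

In particular $u\in\ell^1$, and summing its eigenvalue equation gives $\sum_nu(n)=u(1)/\xi$.

With $s_n=\operatorname{sgn}(L/2-n)$ we have the exact identity

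$$(\xi_--\xi_+)\langle\psi_+,s\psi_-\rangle=-\sum_{n\ne m}K(n-m)(s_n-s_m)\psi_+(n)\psi_-(m).$$

Terms with an index in $[L/4,3L/4]$ total $O(N^{-1-4\alpha})$. Dominated convergence applies to the others after division by $K(N)$. Hence

$$\xi_--\xi_+\sim2K(N)\,u(1)^2/\xi^2.$$

The pair is separated from the other levels by a fixed gap. On the corresponding spectral subspace, $M$ is thus similar to

$$\begin{pmatrix}\xi_+&i\gamma w_N\\ i\gamma w_N&\xi_-\end{pmatrix}+O(\gamma^2),\qquad w_N=\langle\psi_+,W\psi_-\rangle,\quad|w_N|\to\bar w.$$

For any fixed $\delta>0$ and large $N$, this matrix has nonreal eigenvalues at $\gamma=(1+\delta)(\xi_--\xi_+)/(2\bar w)$. That is the stated bound.

Finally, let $\alpha\le1/8$. Since $K(1)=2\tau_1\alpha/(1+\alpha)$,

$$\sum_{m\ge1}K(m)^2\le K(1)\tau_1\le\frac{4^\alpha\alpha}{2(1+\alpha)}<(0.26)^2,\qquad\xi-4^\alpha>0.31.$$

The eigenvalue equation on the sites $n\ge2$ then gives $\sum_{n\ge2}u(n)^2<u(1)^2$. Hence $\bar w>0$. ∎

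*Discussion.* With Dirichlet ends, the three distributions of Ref. [9] fall into two classes. The block distribution breaks at the band edge $k=\pi$, with a threshold of order $N^{-2}$. The alternating ones break at the Bragg point $k=\pi/2$, with thresholds of order $N^{-1}$. The long waves $k\to0$, on which the heuristic of Ref. [9] rests, never break first. That heuristic gives the scale $N^{1-2\alpha}$, whereas the true exponents do not depend on $\alpha$.

Fractionality enters through the amplitudes. By (4), $\pi/2<g_{\rm b}<\pi$ and $\pi/\sqrt2\le g_{\rm c}<3\pi/2$. All three amplitudes thus vanish linearly as $\alpha\to0$, in line with the loss of stability seen in Ref. [9]. As $\alpha\to1$, we have $\eta\to0$ and $g_{\rm b}\to\pi/2$, and the results of Ref. [2] are recovered. For $\alpha<1$, rescaling the nearest-neighbor law by the group velocity gives the wrong constant, because the long-range coupling adds the boundary phase $\eta$.

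For the regional closure our results are less complete. Theorem 2 establishes the instability of long chains for every $\alpha$ and gives their limiting gain. Theorem 3 shows that the $1/N$ law fails for this closure at small $\alpha$, so the ends can change the exponent itself. We have not proved a matching lower bound on its threshold. An analogue of Lemma 2 in the presence of the potential $\tau_n$ is the missing step.
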